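\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\nmass}{\mathbf{N}}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\rstr}{\mathbin{\llcorner}}

\begin{document}

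\title{Sharp Intrinsic Flat Arzela-Ascoli Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Arzela-Ascoli Theorem can fail for maps whose domains and ranges
converge in the intrinsic flat sense, because the images of points may
disappear. Sormani recovered it for current preserving maps which are
isometries on balls of a fixed radius, and suggested an extension to
bi-Lipschitz maps.

Here her theorem is extended to uniformly local homeomorphisms which are
uniformly Lipschitz in one direction and only equicontinuous in the other.
Then all H\"older exponents for which it holds are determined. If the spaces
are $m$ dimensional with bounded total mass, the maps have exponent
$\alpha<1$, and their local inverses have exponent $\beta<1$, then a limit
map is guaranteed if and only if
$$m\le\frac{\alpha\beta}{1-\alpha}+\Big\lceil\frac{\beta}{1-\beta}\Big\rceil.$$
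The counterexamples outside this range are diffeomorphisms between closed
Riemannian manifolds. Without a bound on mass, one of the exponents must be $1$.
\end{abstract}

\maketitle

\section{Introduction}

To compare the limits of two sequences of Riemannian manifolds, one usually
takes a limit of maps between them. For Gromov-Hausdorff convergence to
compact spaces this requires only equicontinuity, by the Arzela-Ascoli
Theorem of Gromov and Grove-Petersen \cite{GP}. Under the intrinsic flat
convergence of Sormani and Wenger \cite{SW}, whole regions may collapse or
cancel. A point which survives in the limit of the domains may then be sent
to a point which disappears from the limit of the ranges. So even uniformly
Lipschitz maps need not have a limit \cite[Remark 6.2]{Sor}.

Sormani proved an Arzela-Ascoli Theorem for maps $F_i:M_i\to M_i'$ with
$M_i\Fto M_\infty$ and $M'_i\Fto M'_\infty$, assuming that the $F_i$ are
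current preserving isometries on balls of a fixed radius
\cite[Theorem 8.1]{Sor}. She showed that the fixed radius is needed. She left
open whether the isometries may be replaced by uniformly bi-Lipschitz maps,
and whether the limit map preserves currents \cite[Remarks 8.3 and 8.4]{Sor}.
Sinaei and Sormani applied the theorem to covering spaces \cite{SS}, and
Portegies and Sormani gave criteria for the survival of points in terms of
filling volumes \cite{PoS}. For sequences of metrics on one fixed space there
are convergence theorems of Huang-Lee-Sormani under bi-Lipschitz bounds
\cite[Appendix]{HLS}, of Allen-Bryden under H\"older bounds \cite{AB}, and of
Perales-Sormani under monotonicity \cite{PeS}.

This paper examines how far the isometries in Sormani's theorem can be
relaxed when both sequences of spaces are arbitrary. The maps are current
preserving homeomorphisms on neighborhoods of a fixed size
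[Definition~\ref{def-chart}]. There they have a common modulus of continuity
$\omega$, and their inverses have a common modulus $\sigma$.

Theorem~\ref{thm-AA} is the main theorem. It states first that Sormani's
conclusions hold, with no bound on mass, whenever \emph{one} of $\omega$ and
$\sigma$ is linear. If $\omega$ is linear, the limit map is also current
preserving. This answers both of her questions. Now suppose that the spaces
are $m$ dimensional with bounded total mass, and that $\omega(t)=Kt^\alpha$
and $\sigma(t)=Kt^\beta$ with $\alpha,\beta\in(0,1)$. Theorem~\ref{thm-AA}
then provides a limit map whenever
\be\label{star}
m\le\frac{\alpha\beta}{1-\alpha}+\Big\lceil\frac{\beta}{1-\beta}\Big\rceil .
\ee
If $\beta>(m-1)/m$ then $\omega$ may be arbitrary, and if $m=1$ then both
moduli may be arbitrary.

These conditions are optimal. For every pair of exponents violating
(\ref{star}), Example~\ref{ex-main} gives diffeomorphisms between closed
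Riemannian manifolds of bounded volume and diameter such that
$M_\infty\ne\zero$ and $M'_\infty=\zero$. When $m\ge2$ it does the same, with
equicontinuous inverses, for every $\omega$ such that $\omega(t)/t\to\infty$
as $t\to0$. Example~\ref{ex-mass} shows that no pair $\alpha,\beta<1$ works
without the bound on mass. So the question is settled for all
$(\alpha,\beta)\in(0,1]^2$, including the borderline cases. For instance, when
$\alpha=\beta$ the theorem holds exactly for $\alpha>1/2$ in dimension two,
and exactly for $\alpha\ge(\sqrt5-1)/2$ in dimension three
[Remark~\ref{r-equal}]. When $M_\infty$ is a closed Lipschitz manifold the
range of exponents is larger, and it is also determined exactly
[Theorem~\ref{thm-tame} and Example~\ref{ex-tame}].

The main step is a Bolzano-Weierstrass Theorem for the images of converging
points [Theorem~\ref{thm-BW}]. It uses the integral of Young \cite{You}, which
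Z\"ust extended to normal currents acting on $m+1$ H\"older functions whose
exponents have sum greater than $m$ \cite{Zu1} (see also \cite{Zu2,Bou}).
That theory pushes currents forward under maps of exponent greater than
$m/(m+1)$. To reach (\ref{star}), the currents are tested here on mixed
tuples, in which some functions are Lipschitz on the domain and the others
are Lipschitz on the range. The latter are then exchanged for the former one
at a time. When equality holds in (\ref{star}), the first exchange takes place
at the exponent where Young's integral breaks down, and rectifiability is used
to complete it.

Section~\ref{sect-background} contains the background, and
Section~\ref{sect-Young} contains the lemmas on Young integrals. The two
theorems are proven in Sections~\ref{sect-BW} and~\ref{sect-AA}. The examples
are constructed in Section~\ref{sect-ex}, and further applications appear in
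Section~\ref{sect-appl}.

\section{Background}\label{sect-background}

Throughout, $m\ge1$, balls $B(x,r)$ are open, and constants $C,c>0$ may change
from line to line. Bounded real Lipschitz functions are extended to larger
spaces, with the same bound and Lipschitz constant, whenever this is needed.

\subsection{Review of Currents on Metric Spaces}

The following facts are due to Ambrosio and Kirchheim
\cite[Sections 2--4]{AK}. Let $T\in\intcurr_m(Z)$ be an integral current in a
complete metric space. Its mass measure is $\|T\|$ and its total mass is
$\nmass(T)=\mass(T)+\mass(\partial T)$. A \emph{tuple} is a bounded map
$u=(u_0,\dots,u_m)$ into $\R^{m+1}$. The current acts multilinearly on
Lipschitz tuples, and
\be\label{mass}
|T(u)|\le\prod_{l=1}^m\Lip(u_l)\int|u_0|\,d\|T\| .
\ee
So $u_0$ may also be a bounded Borel function. If uniformly bounded and
uniformly Lipschitz tuples $u^i$ converge to $u$ pointwise on $\spt T$, then
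$T(u^i)\to T(u)$.

There are countably many bi-Lipschitz parametrizations by compact subsets of
$\R^m$ in which $T(u)$ is the integral of $u_0\,du_1\wedge\dots\wedge du_m$
with integer weights. Thus $T$ is alternating in $u_1,\dots,u_m$, it obeys the
product and chain rules, and it has the following properties.
\begin{itemize}
\item[(R1)] For a Borel set $A$, the value $(T\rstr A)(u)$ depends only on
$u|_A$. It is zero if some $u_l$ vanishes on $A$.
\item[(R2)] $T(u)=0$ if $(u_1,\dots,u_m)$ maps $\{u_0\neq0\}$ into a Lebesgue
null subset of $\R^m$.
\item[(R3)] There are compact sets $\Gamma$ with $\mathcal H^m(\Gamma)<\infty$
and $\|T\|(Z\setminus\Gamma)$ arbitrarily small.
\end{itemize}
The product rule gives
\be\label{parts}
T(u_0,u_1,u_2,\dots,u_m)+T(u_1,u_0,u_2,\dots,u_m)=\partial T(u_0u_1,u_2,\dots,u_m).
\ee
Together with (\ref{mass}) this yields, for each $l\in\{0,\dots,m\}$,
\be\label{oneslot}
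|T(u)|\le\nmass(T)\,\sup|u_l|\,\prod_{k\ne l}\big(\sup|u_k|+\Lip(u_k)\big).
\ee

\subsection{Review of Intrinsic Flat Convergence}

An integral current space $M=(X,d,T)$ consists of a metric space and a current
$T\in\intcurr_m(\bar X)$ on its completion, such that $X$ is the set where
$\|T\|$ has positive lower $m$ dimensional density \cite{SW}. Then
$\bar X=\spt T$ is separable and $\|T\|$ is concentrated on $X$. The zero space
$\zero$ has $X=\emptyset$.

The flat distance $d_F^Z(S,T)$ is the infimum of $\mass(U)+\mass(V)$ over
integral currents in $Z$ with $S-T=U+\partial V$. By (\ref{mass}),
\be\label{flat}
|S(u)-T(u)|\le d_F^Z(S,T)\,\big(\sup|u_0|+\Lip(u_0)\big)\prod_{l=1}^m\Lip(u_l).
\ee
By \cite[Theorems 4.2 and 4.3]{SW}, one has $M_i\Fto M_\infty$ if and only if
all the spaces have distance preserving embeddings into one complete metric
space $Z$ in which $d_F^Z(T_i,T_\infty)\to0$. Such embeddings are always fixed
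below, and the $\bar X_i$ are regarded as subsets of $Z$. The results hold for
every choice of them.

By lower semicontinuity of mass, every $a\in\bar X_\infty$ is the limit in $Z$
of points $a_i\in X_i$ \cite[Lemma 3.4]{Sor}. Maps $u^i$ on $X_i$ are said to
\emph{converge} to a map $u$ on $\bar X_\infty$ if $u^i(a_i)\to u(a)$ whenever
$a_i\to a\in\bar X_\infty$.

\begin{thm}[Wenger \cite{Wen}]\label{thm-Wenger}
A sequence of $m$ dimensional integral current spaces with uniformly bounded
total masses and diameters has a subsequence which converges in the intrinsic
flat sense to an integral current space, possibly $\zero$.
\end{thm}

\subsection{Uniformly Local Homeomorphisms}

A \emph{modulus} is a continuous increasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{linear} if
$\omega(t)=Kt$.

\begin{defn}\label{def-chart}
Let $(X,d,T)$ and $(X',d',T')$ be $m$ dimensional integral current spaces, let
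$\delta>0$, and let $\omega,\sigma$ be moduli. A
\emph{$(\delta,\omega,\sigma)$ chart at} $x\in X$ is a bi-Lipschitz bijection
$F:U\to U'$ between open sets $U\supset B(x,\delta)$ of $X$ and
$U'\supset B(F(x),\delta)$ of $X'$, such that $F_\#(T\rstr U)=T'\rstr U'$ and
\be\label{moduli}
d'(F(a),F(b))\le\omega(d(a,b)),\qquad d(a,b)\le\sigma\big(d'(F(a),F(b))\big)
\ee
for all $a,b\in U$. A map $F:X\to X'$ is a \emph{$(\delta,\omega,\sigma)$ map}
if it restricts to such a chart at every point.
\end{defn}

No bound is placed on the bi-Lipschitz constant. It is only required to be
finite, so that currents can be pushed forward. The inverse of a
$(\delta,\omega,\sigma)$ chart at $x$ is a $(\delta,\sigma,\omega)$ chart at
$F(x)$. The maps of \cite[Theorem 8.1]{Sor} satisfy the definition with
$\omega(t)=\sigma(t)=t$. An orientation preserving diffeomorphism of compact
Riemannian manifolds satisfying (\ref{moduli}) is a $(\delta,\omega,\sigma)$
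map for every $\delta$.

\begin{defn}\label{def-adm}
Given sequences $M_i$ and $M'_i$ of $m$ dimensional integral current spaces,
consider the condition
\be\label{bounded}
\sup_i\big(\nmass(T_i)+\nmass(T'_i)\big)<\infty .
\ee
The pair $(\omega,\sigma)$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A)] One of $\omega$ and $\sigma$ is linear.
\item[(B)] (\ref{bounded}) holds, $\omega(t)=Kt^\alpha$ and
$\sigma(t)=Kt^\beta$, where $\alpha,\beta\in(0,1)$ satisfy (\ref{star}).
\item[(C)] (\ref{bounded}) holds, and either $m=1$ or $\sigma(t)=Kt^\beta$ with
$(m-1)/m<\beta<1$.
\end{itemize}
\end{defn}

\section{Convergence of Young Integrals}\label{sect-Young}

The Young integral is constructed in this section by Lipschitz approximation,
following Z\"ust \cite{Zu1}. Proofs are included because a localized estimate
is needed and because the spaces need not be locally compact.

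Let $T\in\intcurr_m(Y)$. For a Lipschitz tuple $u$ and a smooth function
$\phi(x_0,\dots,x_m)$ on $\R^{m+1}$, write
$$T[\phi;u]=T(\phi(u),u_1,\dots,u_m).$$
In particular $T[x_0;u]=T(u)$.

\begin{lem}\label{lem-homotopy}
Let $u,v$ be tuples with $\Lip(u_l),\Lip(v_l)\le\Lambda_l$ and
$|u_l-v_l|\le t\Lambda_l$ for all $l$. Let $I_y$ be the segment from $u(y)$ to
$v(y)$. Then $|T[\phi;u]-T[\phi;v]|$ is at most
$$
(m+1)\,t\,\Lambda_1\cdots\Lambda_m
\Big(\Lambda_0\int\sup_{I_y}|\partial_0\phi|\,d\|T\|(y)
+\int\sup_{I_y}|\phi|\,d\|\partial T\|(y)\Big).
$$
\end{lem}

\begin{proof}
Let $h=v-u$ and $w=u+sh$ for $s\in[0,1]$. Write $w'=(w_1,\dots,w_m)$, and let
$w'_{\hat l}$ be $w'$ with $w_l$ omitted. Then
$$
\frac{d}{ds}T[\phi;w]=\sum_{l=0}^mT(h_l\partial_l\phi(w),w')
+\sum_{l=1}^m(-1)^{l-1}T(\phi(w),h_l,w'_{\hat l}).
$$
By (\ref{parts}) and the chain rule,
$$
T(\phi(w),h_l,w'_{\hat l})=\partial T(h_l\phi(w),w'_{\hat l})
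-T(h_l\partial_0\phi(w),w_0,w'_{\hat l})-(-1)^{l-1}T(h_l\partial_l\phi(w),w').
$$
The terms containing $\partial_l\phi$ with $l\geq1$ cancel, so the derivative
equals
$$
T(h_0\partial_0\phi(w),w')+\sum_{l=1}^m(-1)^l
\Big(T(h_l\partial_0\phi(w),w_0,w'_{\hat l})-\partial T(h_l\phi(w),w'_{\hat l})\Big).
$$
Apply (\ref{mass}) and integrate in $s$.
\end{proof}

For the rest of this section fix exponents $\gamma_0,\dots,\gamma_m\in(0,1]$ with
\be\label{theta}
\theta:=1-\sum_{l=0}^m(1-\gamma_l)>0 .
\ee
A \emph{$(\gamma,H)$ tuple} is a tuple with $|u_l|\le H$ and
$|u_l(a)-u_l(b)|\le Hd(a,b)^{\gamma_l}$. For $t\in(0,1]$, a
\emph{$t$-approximant} of $u$ is a tuple $u^t$ with
\be\label{approx}
|u^t_l-u_l|\le Ht^{\gamma_l},\qquad\Lip(u_l^t)\le Ht^{\gamma_l-1}.
\ee
One is given by $u^t_l(a)=\inf_b\big(u_l(b)+Ht^{\gamma_l-1}d(a,b)\big)$. This
equals $u_l$ when $\gamma_l=1$.

\begin{lem}\label{lem-Young}
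For a $(\gamma,H)$ tuple $u$, the limit $T[\phi;u]=\lim_{t\to0}T[\phi;u^t]$
exists and is independent of the approximants. Every $t$-approximant satisfies
\be\label{Young}
|T[\phi;u]-T[\phi;u^t]|\le C(m,\gamma,H)\,\nmass(T)\,t^\theta
\sup_{[-2H,2H]^{m+1}}\big(|\phi|+|\partial_0\phi|\big).
\ee
\end{lem}

\begin{proof}
Compare a $t$-approximant and a $t'$-approximant, where $t/2\le t'\le t$, by
Lemma~\ref{lem-homotopy} with $\Lambda_l=2Ht^{\gamma_l-1}$. The difference has
a bound of the form (\ref{Young}). Now sum a geometric series.
\end{proof}

An approximant remains one when $H$ is increased or the exponents are lowered.
So the limit does not depend on the choice of $H$ or $\gamma$, and it agrees
with the earlier definition when $u$ is Lipschitz. The notation
$T(u)=T[x_0;u]$ is kept.

\begin{lem}\label{lem-conv}
Let $M_i\Fto M_\infty$ in $Z$, and let $u^i$ be $(\gamma,H)$ tuples on $X_i$.
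Assume either that $\sup_i\nmass(T_i)<\infty$ or that all $\gamma_l=1$.
\begin{itemize}
\item[(a)] If $u^i$ converges to $u$, then $T_i[\phi;u^i]\to T_\infty[\phi;u]$.
\item[(b)] If $u^i$ vanishes outside $B(z_i,r/2)$, where $z_i\in Z$, $r>0$ and
$\|T_\infty\|(B(z_i,r))\to0$, then $T_i[\phi;u^i]\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $t$ and let $v^i$ be $t$-approximants of $u^i$, extended to $Z$. They are
uniformly bounded and uniformly Lipschitz. So
$T_i[\phi;v^i]-T_\infty[\phi;v^i]\to0$ by (\ref{flat}).

In case (a), every subsequence has a further subsequence along which $v^i$
converges pointwise on the separable space $\bar X_\infty$. The limit $v$ is a
$t$-approximant of the $(\gamma,H)$ tuple $u$, because every point of
$\bar X_\infty$ is a limit of points of $X_i$. Along this subsequence
$T_i[\phi;v^i]\to T_\infty[\phi;v]$.

In case (b), first multiply $v^i$ by a $(2/r)$-Lipschitz cutoff which is $1$ on
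$B(z_i,r/2)$ and $0$ outside $B(z_i,r)$. It is still a $t$-approximant, with a
larger $H$ independent of $i$ and $t$. By (R1) and (\ref{mass}),
$|T_\infty[\phi;v^i]|\le C_t\|T_\infty\|(B(z_i,r))$. Thus $T_i[\phi;v^i]\to0$.

If the total masses are bounded, both claims follow from (\ref{Young}) on
letting $t\to0$. If all $\gamma_l=1$, one takes $v^i=u^i$ on $X_i$, and
(\ref{Young}) is not needed.
\end{proof}

\begin{lem}\label{lem-null}
Let $u$ be a $(\gamma,H)$ tuple, and let $Q\subset\R^{m+1}$ be a compact
Lebesgue null set. Then $T(u)$ is a limit of numbers $T[\psi;u]$, where the
functions $\psi$ are smooth and satisfy
\be\label{psi}
|\psi|\le|x_0|,\qquad|\partial_0\psi|\le1,\qquad
\partial_0\psi=0\text{ on a neighborhood of }Q.
\ee
\end{lem}

\begin{proof}
Choose smooth $\chi_\nu:\R^{m+1}\to[0,1]$ which vanish near $Q$ and converge
pointwise to $1$ off $Q$. Let $\psi_\nu(x_0,x')=\int_0^{x_0}\chi_\nu(s,x')\,ds$.
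By Fubini's Theorem, $\psi_\nu(x_0,x')\to x_0$ for every $x_0$, provided $x'$
lies outside a null subset of $\R^m$. For fixed $t$, (R2) and dominated
convergence give $T[\psi_\nu;u^t]\to T(u^t)$. The lemma follows because
(\ref{Young}) is uniform in $\nu$.
\end{proof}

\section{Bolzano-Weierstrass Theorem for Images of Points}\label{sect-BW}

From now on $M_i=(X_i,d_i,T_i)$ and $M'_i=(X'_i,d'_i,T'_i)$ are $m$ dimensional
integral current spaces. Their convergence is realized in $(Z,d)$ and $(Z',d')$
respectively.

\begin{thm}\label{thm-BW}
Suppose $M_i\Fto M_\infty$, $M'_i\Fto M'_\infty$, and $(\omega,\sigma)$ is
admissible. Let $p_i\in X_i$ converge to $p\in\bar X_\infty$, and let
$F_i:U_i\to U_i'$ be $(\delta,\omega,\sigma)$ charts at $p_i$. Then a
subsequence of $p_i'=F_i(p_i)$ converges in $Z'$ to a point of $\bar X'_\infty$.
\end{thm}

\begin{rmrk}
No compactness is assumed of any of the spaces. It is replaced by the finite
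mass of the limit, as in Sormani's Bolzano-Weierstrass Theorem
\cite[Theorem 7.1]{Sor}. The first paragraph of the proof follows her argument.
\end{rmrk}

\begin{proof}[Proof of Theorem~\ref{thm-BW}]
Suppose the conclusion fails. Along a subsequence, either $p'_i$ converges to a
point outside $\bar X'_\infty$, or the $p'_i$ are uniformly separated. Since
$\|T'_\infty\|$ is finite, in both cases there is $r>0$ such that
\be\label{empty}
\|T'_\infty\|(B(p_i',r))\to0 .
\ee
Decrease $r$ so that $r<\delta$ and $\sigma(r)<\delta/2$. Choose
$\rho\in(0,\delta/4)$ with $\omega(2\rho)<r/4$. Write $Y=\bar X_\infty$,
$T=T_\infty$ and $B=Y\cap B(p,\delta)$. Let $\chi_i$ be uniformly Lipschitz
cutoffs on $Z'$ which are $1$ on $B(p'_i,r/4)$ and $0$ outside $B(p'_i,r/2)$.

\medskip\noindent\emph{Step 1: A second metric on the limit.}
Choose a dense sequence of distinct points $a^\nu\in B$, and points
$a^\nu_i\in U_i$ converging to them. After a diagonal argument,
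$d'(F_i(a^\nu_i),F_i(a^\mu_i))$ converges for all $\nu,\mu$. By
(\ref{moduli}), the limit
$$e(a,b)=\lim_{i\to\infty}d'(F_i(a_i),F_i(b_i))$$
then exists whenever $a_i\to a\in B$ and $b_i\to b\in B$, and it depends only
on $a$ and $b$. It is a metric on $B$ with $e\le\omega(d)$ and $d\le\sigma(e)$.

Consider the bounded functions on $Y$ which vanish outside $B(p,\rho')$ for some
$\rho'<\rho$. Let $\cL$ consist of those which are Lipschitz on $(B,d)$, and
let $\cL'$ consist of those which are Lipschitz on $(B,e)$. It suffices to prove
\be\label{goal}
T(f_0,\dots,f_m)=0\qquad\text{for all }f_0,\dots,f_m\in\cL .
\ee
Indeed, by (R1) this gives $T\rstr B(p,\rho/2)=0$, which contradicts $p\in\spt T$.

Each $f\in\cL$ is a uniform limit of functions in $\cL'$. To see this, take
$\inf_{b\in B}(f(b)+\Lambda e(\cdot,b))$ on $B$, extend it by zero, and let
$\Lambda\to\infty$. The infimum at $a$ involves only those $b$ with
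$d(a,b)\le\sigma(2\sup|f|/\Lambda)$. This gives both the convergence and the
condition on the support.

Suppose that $\omega(t)=Kt^\alpha$ and $\sigma(t)=Kt^\beta$. Then $f$ is
$\beta$-H\"older for $e$. The choice $\Lambda=Cs^{\beta-1}$, with $s$ small,
gives $f^{(s)}\in\cL'$ such that on $Y$
\be\label{fs}
|f^{(s)}-f|\le Cs^\beta,\qquad
|f^{(s)}(a)-f^{(s)}(b)|\le C\min\big\{s^{\beta-1}d(a,b)^\alpha,\ d(a,b)^{\alpha\beta}\big\}.
\ee
For the last bound, one checks that $|f^{(s)}(a)-f^{(s)}(b)|\le Ce(a,b)^\beta$
on $B$, by treating $e(a,b)\le s$ and $e(a,b)>s$ separately.

\medskip\noindent\emph{Step 2: Mixed tuples are annihilated.}
Each $u\in\cL\cup\cL'$ has uniformly bounded \emph{lifts} $u^i$ on $X_i$ and
$\tilde u^i$ on $X'_i$, for large $i$, with these properties:
\begin{itemize}
\item $u^i=\tilde u^i\circ F_i$ on $U_i$, and $u^i$ converges to $u$;
\item $u^i=0$ outside $B(p_i,\delta/2)$, and $\tilde u^i=0$ outside $B(p'_i,r/2)$;
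\item the $u^i$ are uniformly Lipschitz if $u$ is taken from $\cL$, and the
$\tilde u^i$ are uniformly Lipschitz if $u$ is taken from $\cL'$.
\end{itemize}

For $u\in\cL$, extend $u$ to a bounded Lipschitz function on $Z$ vanishing
outside $B(p,\rho)$, and let $u^i$ be its restriction to $X_i$. Put
$\tilde u^i=u^i\circ F_i^{-1}$ on $U'_i$ and $0$ elsewhere. By the choice of
$\rho$, it vanishes outside $B(p'_i,r/4)$.

For $u\in\cL'$, let $\Lambda$ be its Lipschitz constant for $e$. If
$\nu_i\to\infty$ slowly enough, the assignment $F_i(a^\nu_i)\mapsto u(a^\nu)$
for $\nu\le\nu_i$ is well defined and $2\Lambda$-Lipschitz. Extend it to $w_i$
on $Z'$. By equicontinuity and density, $w_i(F_i(a_i))\to u(a)$ whenever
$a_i\to a\in B$. Put $\tilde u^i=\chi_iw_i$, and put $u^i=\tilde u^i\circ F_i$
on $U_i$ and $0$ elsewhere. The cutoff does not affect the limit, because
$\chi_i(F_i(a_i))=1$ for large $i$ if $u(a)\neq0$. The condition on the support
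of $u^i$ follows from $\sigma(r)<\delta/2$, and it gives the convergence at
points outside $B$.

The supports of the lifts lie at distance at least $\delta/2$ from the
complements of $U_i$ and $U'_i$. So each lift is Lipschitz. Moreover the
$\tilde u^i$ have modulus $C(\sigma(t)+t)$ if $u\in\cL$, and the $u^i$ have
modulus $C(\omega(t)+t)$ if $u\in\cL'$. Now lift each entry of a tuple $u$.
Since the charts preserve currents, (R1) gives
$$T_i[\phi;u^i]=T'_i[\phi;\tilde u^i].$$
Apply Lemma~\ref{lem-conv}(a) on the left, and Lemma~\ref{lem-conv}(b) with
(\ref{empty}) on the right. It follows that
\be\label{mixed}
T[\phi;u]=0\qquad\text{for every smooth }\phi
\ee
in each of these situations:
\begin{itemize}
\item[(i)] $\sigma$ is linear and all entries of $u$ lie in $\cL$;
\item[(ii)] $\omega$ is linear and all entries of $u$ lie in $\cL'$;
\item[(iii)] (\ref{bounded}) holds, $\omega(t)=Kt^\alpha$, $\sigma(t)=Kt^\beta$,
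$u_0,\dots,u_J\in\cL'$ and $u_{J+1},\dots,u_m\in\cL$, where $0\le J\le m$ and
\be\label{J}
(J+1)(1-\alpha)<1,\qquad(m-J)(1-\beta)<1 .
\ee
\end{itemize}
The inequalities (\ref{J}) are just (\ref{theta}) for $u^i$ and for $\tilde u^i$.

\medskip\noindent\emph{Step 3: Cases (A) and (C).}
If $\sigma$ is linear, (\ref{goal}) is situation (i). If $\omega$ is linear,
then $\cL'\subset\cL$. By (\ref{oneslot}), $T$ is continuous under uniform
convergence of any one entry while the others are fixed. Starting from
situation (ii), one may therefore replace $\cL'$ by $\cL$ in one entry after
another. This proves (\ref{goal}) in case (A).

In case (C), let $f$ have entries in $\cL$ and let $\varepsilon>0$. The lifts
$\tilde f^i_l$ are equicontinuous and vanish outside $B(p'_i,r/4)$. Regularize
them by an infimum as in Step 1 and multiply by $\chi_i$. This gives uniformly
Lipschitz functions $\tilde g^i_l$ which vanish outside $B(p'_i,r/2)$ and
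satisfy $|\tilde g^i_l-\tilde f^i_l|\le\varepsilon$. Pulling back by $F_i$ and
using (\ref{mass}) in $M_i$, one has
$$\big|T_i(f^i)-T'_i(\tilde g^i_0,\tilde f^i_1,\dots,\tilde f^i_m)\big|\le C\varepsilon,$$
with $C$ independent of $i$ and $\varepsilon$. The first term converges to
$T(f)$. If $\beta>(m-1)/m$, the second term converges to $0$ by
Lemma~\ref{lem-conv}(b) with $\gamma=(1,\beta,\dots,\beta)$. It also converges
to $0$ if $m=1$. In that case (\ref{oneslot}) allows one to keep $\tilde g^i_0$
and regularize $\tilde f^i_1$ with an arbitrarily small error, uniformly in
$i$, and then Lemma~\ref{lem-conv}(b) applies. Thus $|T(f)|\le C\varepsilon$,
which proves (\ref{goal}).

\medskip\noindent\emph{Step 4: Case (B), the first exchange.}
Let $J=\min\{m,\lfloor\alpha\beta/(1-\alpha)\rfloor\}$ and $\kappa=J(1-\alpha)$.
Then
\be\label{kappa}
\kappa\le\alpha\beta<\alpha,
\ee
which gives the first inequality of (\ref{J}). By (\ref{star}),
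$m-J\le\lceil\beta/(1-\beta)\rceil$. So $m-J-1<\beta/(1-\beta)$, which is the
second inequality. Hence situation (iii) applies.

Fix a tuple
$$u=(f_0,g_1,\dots,g_J,f_{J+1},\dots,f_m),\qquad f_l\in\cL,\quad g_l\in\cL'.$$
Its exponents are $(1,\alpha,\dots,\alpha,1,\dots,1)$, and they satisfy
(\ref{theta}). The claim of this step is that $T(u)=0$.

Let $\Gamma\subset Y$ be compact with $\mathcal H^m(\Gamma)<\infty$. The map $u$
sends a set of diameter $\tau$ into a box of volume $C\tau^{m+1-\kappa}$. Since
$\kappa<1$, the compact set $Q=u(\Gamma)$ is Lebesgue null. Let $\psi$ satisfy
(\ref{psi}). The constants below do not depend on $\Gamma$, $\psi$, $t$ or $\tau$.

For small $t$, let $v$ be the tuple obtained from $u$ by replacing $f_0$ with
$f_0^{(s)}$, where $s=t^\alpha$. Then $T[\psi;v]=0$ by (\ref{mixed}). For
$\tau\le t$ put $v^\tau=(v^\tau_0,u_1^\tau,\dots,u_m^\tau)$, where by (\ref{fs})
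the first entry can be chosen so that
$$
|v_0^\tau-v_0|\le Ct^{\alpha\beta-\alpha}\tau^\alpha,\qquad
\Lip(v_0^\tau)\le Ct^{\alpha\beta-\alpha}\tau^{\alpha-1}.
$$
For fixed $t$ these are approximants of $v$, so $T[\psi;v^\tau]\to0$ as
$\tau\to0$.

The tuples $u^t$ and $v^\tau$, for all $\tau\le t$, lie within
$Ct^{\alpha\beta}$ of $u$. So once $t$ is small, $\partial_0\psi$ vanishes on
all segments joining their values at a point of $\Gamma$. Apply
Lemma~\ref{lem-homotopy} at scale $\tau$, with
$\Lambda_0=Ct^{\alpha\beta-\alpha}\tau^{\alpha-1}$ and
$\Lambda_1\cdots\Lambda_m=C\tau^{-\kappa}$. It gives
$$
\big|T[\psi;v^\tau]-T[\psi;v^{\tau/2}]\big|\le
Ct^{\alpha\beta-\alpha}\tau^{\alpha-\kappa}\,\|T\|(Y\setminus\Gamma)
+C\tau^{1-\kappa}\,\mass(\partial T).
$$
Since $|v_0^t-f_0|\le Ct^{\alpha\beta}$, the same bound with $\tau=t$ holds for
$|T[\psi;u^t]-T[\psi;v^t]|$. As $\kappa<\alpha$, one may sum over
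$\tau=t,t/2,t/4,\dots$ to obtain
$$
\big|T[\psi;u^t]\big|\le Ct^{\alpha\beta-\kappa}\,\|T\|(Y\setminus\Gamma)
+Ct^{1-\kappa}\,\mass(\partial T).
$$
Let $t\to0$. By (\ref{kappa}), $|T[\psi;u]|\le C\|T\|(Y\setminus\Gamma)$. By
Lemma~\ref{lem-null} the same bound holds for $|T(u)|$. Now (R3) gives $T(u)=0$.

\medskip\noindent\emph{Step 5: Case (B), the remaining exchanges.}
One shows by induction on $l=0,\dots,J$ that
\be\label{exchange}
T(f_0,\dots,f_l,g_{l+1},\dots,g_J,f_{J+1},\dots,f_m)=0
\ee
for all $f_k\in\cL$ and $g_k\in\cL'$. Step 4 is the case $l=0$. Let $l\ge1$. By
the inductive hypothesis, (\ref{exchange}) holds with $f_l^{(s)}$ in place of
$f_l$. By (\ref{fs}), the functions $f_l^{(s)}$ are uniformly
$\alpha\beta$-H\"older and converge uniformly to $f_l$. The resulting exponents
satisfy (\ref{theta}), since by (\ref{kappa})
$$(1-\alpha\beta)+(J-l)(1-\alpha)<1 .$$
So Lemma~\ref{lem-conv}(a), applied to a constant sequence of spaces, gives
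(\ref{exchange}). The case $l=J$ is (\ref{goal}).
\end{proof}

\section{Limits of Uniformly Local Homeomorphisms}\label{sect-AA}

The main theorem can now be stated. If $M_\infty=\zero$, the limit map is
understood to be the empty map.

\begin{thm}\label{thm-AA}
Suppose $M_i\Fto M_\infty$ and $M'_i\Fto M'_\infty$. Let $F_i:X_i\to X'_i$ be
$(\delta,\omega,\sigma)$ maps, where $(\omega,\sigma)$ is admissible in the
sense of Definition~\ref{def-adm}.
\begin{itemize}
\item[(i)] A subsequence converges to a map
$F_\infty:\bar X_\infty\to\bar X'_\infty$. That is,
$$F_i(p_i)\to F_\infty(p)\text{ in }Z'\quad\text{whenever}\quad
p_i\to p\in\bar X_\infty\text{ in }Z.$$
The map $F_\infty$ satisfies (\ref{moduli}) on every ball of radius $\delta$.
In particular $M_\infty\neq\zero$ implies $M'_\infty\ne\zero$.
\item[(ii)] Suppose $(\sigma,\omega)$ is also admissible, as it always is in
case (A). Then each $p\in\bar X_\infty$ has an open neighborhood $V$ which
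$F_\infty$ maps homeomorphically onto the ball $B(F_\infty(p),\delta)$ of
$\bar X'_\infty$. If the $F_i$ are surjective then so is $F_\infty$, and then
$M_\infty=\zero$ implies $M'_\infty=\zero$.
\item[(iii)] If $\omega$ is linear, then
$F_{\infty\#}(T_\infty\rstr V)=T'_\infty\rstr B(F_\infty(p),\delta)$.
\end{itemize}
\end{thm}

\begin{rmrk}
When $\omega(t)=\sigma(t)=t$ one has $V=B(p,\delta)$, and parts (i) and (ii)
give \cite[Theorem 8.1]{Sor}. Part (iii) answers the question in
\cite[Remark 8.3]{Sor}. The case $\omega(t)=\sigma(t)=Kt$ answers the question
in \cite[Remark 8.4]{Sor}.
\end{rmrk}

\begin{proof}[Proof of Theorem~\ref{thm-AA}]
(i) Choose a countable dense subset of $\bar X_\infty$, and for each of its
points choose points of $X_i$ converging to it. By Theorem~\ref{thm-BW} and a
diagonal argument, there is a subsequence along which the images of all these
sequences converge to points of $\bar X'_\infty$. The $F_i$ have the common
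modulus $\omega$ at distances less than $\delta$, and $\bar X'_\infty$ is
complete. Hence $F_i(p_i)$ converges to a point of $\bar X'_\infty$ whenever
$p_i\to p\in\bar X_\infty$, and the limit $F_\infty(p)$ depends only on $p$.
Sequences converging to points of $B(p,\delta)$ eventually lie in
$B(p_i,\delta)$, so (\ref{moduli}) passes to the limit.

(ii) Suppose $x_i\in X_i$ and $F_i(x_i)\to y\in\bar X'_\infty$. Apply
Theorem~\ref{thm-BW} to the inverses of the charts at $x_i$. A subsequence of
$x_i$ converges to some $x\in\bar X_\infty$, and $F_\infty(x)=y$. This proves
the claim about surjectivity.

Now let $p_i\to p$, let $G_i$ be the inverse of the chart at $p_i$, and let
$B'=\bar X'_\infty\cap B(F_\infty(p),\delta)$. If $y_i\to y\in B'$, the
preceding paragraph applies to $x_i=G_i(y_i)$. As in (i), a further subsequence
of $G_i$ converges to a map $G:B'\to\bar X_\infty$ with modulus $\sigma$. It
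satisfies $F_\infty\circ G=\mathrm{id}$ and $G(F_\infty(p))=p$. Put $V=G(B')$.
If $x$ is close to a point of $V$, then so is $G(F_\infty(x))$. Both have the
same image under the locally injective map $F_\infty$, so they coincide. Thus
$V$ is open, and $F_\infty:V\to B'$ is a homeomorphism.

(iii) Let $y\in B'$, $x=G(y)$ and $x_i\to x$. Choose $r>0$ with
$d'(y,F_\infty(p))+2r<\delta$ and $\sigma(2r)<\delta/4$. Let $g$ be a Lipschitz
tuple on $Z'$ with $g_0=0$ outside $B(y,r)$. Let $\chi$ be a Lipschitz cutoff
on $Z$ which is $1$ on $B(x,\delta/2)$ and $0$ outside $B(x,3\delta/4)$. For
large $i$, the inverse of the chart at $x_i$ sends $X'_i\cap B(y,r)$ into
$B(x,\delta/2)$. So by (R1),
$$T'_i(g)=T_i\big(\chi\cdot(g\circ F_i)\big).$$
The tuples on the right are uniformly Lipschitz. By Lemma~\ref{lem-conv}(a),
$T'_\infty(g)=T_\infty(\chi\cdot(g\circ F_\infty))$.

Since $F_\infty$ is injective on $B(x,\delta)$, the part of
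$F_\infty^{-1}(B(y,r))$ in that ball is $G(B'\cap B(y,r))$. This is also its
part in $V$, and $\chi=1$ there. Therefore
$T'_\infty(g)=(T_\infty\rstr V)(g\circ F_\infty)$. So the two currents in (iii)
agree near every point of $B'$. Both are concentrated on the separable set
$B'$, and so they are equal.
\end{proof}

\section{Examples with no Limit Map}\label{sect-ex}

In the examples of this section $M_\infty\ne\zero$ and $M'_\infty=\zero$, so
there is no map at all from $\bar X_\infty$ to $\bar X'_\infty$. Inverting the
maps shows that the extra hypothesis in Theorem~\ref{thm-AA}(ii) is sharp as well.

\begin{example}\label{ex-main}
Let $m\ge2$. In each case below there are closed connected oriented Riemannian
$m$-manifolds $M_i$ and $M'_i$, with uniformly bounded volumes and diameters,
such that
$$M_i\Fto M_\infty\ne\zero\qquad\text{and}\qquad M'_i\Fto\zero,$$
and there are orientation preserving diffeomorphisms $F_i:M_i\to M'_i$ which
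satisfy (\ref{moduli}) for all $a,b\in M_i$.
\begin{itemize}
\item[(a)] $\alpha,\beta\in(0,1)$ are any exponents violating (\ref{star}), and
$\omega(t)=Kt^\alpha$, $\sigma(t)=Kt^\beta$ for some $K$.
\item[(b)] $\omega$ is any modulus with $\lim_{t\to0}\omega(t)/t=\infty$, and
$\sigma$ is some modulus.
\end{itemize}
\end{example}

Sparse tubes of many sizes are drilled out of a cube in $\R^j\times\R^{k+1}$,
where $j+k=m$, and the boundary of the remaining solid is given two metrics.
The first shrinks the tubes, so the area stays bounded and the solid survives.
The second shrinks the $\R^{k+1}$ directions in the solid, so its volume tends
to zero. The tubes cut every slice parallel to $\R^{k+1}$ into small pieces,
and this keeps distinct points apart in the second metric. The use of thin
tubes to separate area from volume is classical \cite{Bes}, and thin handles
appear in many examples of \cite{SW}.

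\begin{proof}
\emph{Step 1: The tubes.}
Let $j,k\ge1$ with $j+k=m$, and put $n=m+1$ and $A=16n$. Points of $\R^n$ are
written $(y,x)$ with $y\in\R^j$ and $x=(x_0,\dots,x_k)$. The maximum norm is
denoted $\|\cdot\|$. For $l\ge1$ take positive integers $D_l$, and sequences
$\epsilon_l,L_l,\lambda_l,\eta_l$ in $(0,1]$ decreasing to $0$, such that
\be\label{par1}
\epsilon_{l+1}\le\frac{\epsilon_l}{2n},\qquad D_l^{j+1}\epsilon_l\le L_l,\qquad
\sum_l\frac1{D_l}\le c_*,
\ee
\be\label{par2}
\sum_l\frac{\lambda_l^j}{L_l}<\infty,\qquad
\sup_i\ \eta_i^k\sum_{l\le i}\frac1{L_l}<\infty .
\ee
Here $c_*\le1/(8A)$ is a small constant depending only on $m$. Put
$\lambda_0=1$. The parameters are specified in Step 6.

Let $P_l\subset\R^j\times\R$ consist of the points
$$
\Big(\epsilon_lv,\ L_lD_l^{-j}\big(v_1+D_lv_2+\dots+D_l^{j-1}v_j\big)+L_lz\Big),
\qquad v\in\Z^j,\ z\in\Z .
$$
Distinct points of $P_l$ are at distance at least $D_l\epsilon_l$. Indeed, if
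their last coordinates differ, they differ by at least $L_lD_l^{-j}$. If these
agree and $\|v-v'\|<D_l$, then reducing successively modulo $D_l$ gives $v=v'$.

The \emph{$s$-tubes of level $l$ and direction} $a\in\{0,\dots,k\}$ are the sets
$$\{(y,x):\ \|(y,x_a)-b\|<s\epsilon_l\},\qquad b\in P_l .$$
For $s\le4$, at most $C\epsilon_l^{-j}L_l^{-1}$ of them meet $W=[0,1]^n$.

Fix $i$, and use only the levels $l\le i$. The index $i$ is omitted from the
objects constructed below, and constants do not depend on it. Let $E$ be the
closure of what remains of $(0,1)^n$ after the closures of all $3$-tubes are
removed. Then
\be\label{volE}
\vol(W\setminus E)\le C\sum_l\epsilon_l/L_l\le Cc_* .
\ee

\medskip\noindent\emph{Step 2: The two metrics.}
Choose continuous functions $w_{a,l}:\R^n\to[\lambda_l,1]$ which equal
$\lambda_l$ on the $3$-tubes of level $l$ and direction $a$, and equal $1$
outside the corresponding $4$-tubes. For $0\le l\le i$ put
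$$
w_a^{(l)}=\min\{1,w_{a,l+1},\dots,w_{a,i}\},\qquad
h^{(l)}=\big(\min_aw_a^{(l)}\big)^2|dy|^2+\sum_a\big(w_a^{(l)}\big)^2dx_a^2,
$$
and let $h=h^{(0)}$. Choose a continuous $w':\R^n\to[\eta_i,1]$ which equals
$1$ on all $2$-tubes and $\eta_i$ outside the union of the $3$-tubes. Let
$$h'=|dy|^2+(w')^2|dx|^2 .$$
Both $h$ and $h'$ are at most the Euclidean metric. In this proof $d$ and $d'$
denote their distance functions on $\R^n$.

The boundary of a $3$-tube of level $l$ has, within $W$, Euclidean area at most
$C\epsilon_l^j$ and $h$-area at most $C(\lambda_l\epsilon_l)^j$. On $E$ one has
$w'=\eta_i$, so $h'$ multiplies the area of each face by at most $\eta_i^k$.
Thus (\ref{par2}) gives
\be\label{areas}
\area_h(\partial E)+\area_{h'}(\partial E)\le C,\qquad\vol_{h'}(E)\le\eta_i .
\ee

\medskip\noindent\emph{Step 3: Lower bounds on distances.}
For $p,q\in\R^n$ and $\Delta=\|p-q\|$, the claims of this step are
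\begin{align}
d'(p,q)&\ge\eta_i\Delta,\quad\text{and}\quad d'(p,q)\ge\epsilon_l\ \text{ if }
\Delta\ge2L_l\text{ and }1\le l\le i,\label{low1}\\
d(p,q)&\ge\lambda_l\big(\Delta/2-A\epsilon_{l+1}\big)\quad\text{for all }l\ge0.\label{low2}
\end{align}

The first bound in (\ref{low1}) is clear. For the second, suppose a path from
$p$ to $q$ has $h'$-length less than $\epsilon_l$. Then $y$ stays within
$\epsilon_l$ of $y(p)$, so some $x_a$ runs through an interval of length
$2L_l$. There is a point $(y_*,x_*)\in P_l$ with $\|y_*-y(p)\|\le\epsilon_l/2$
and with $x_*$ in the middle half of that interval. Whenever
$|x_a-x_*|<\epsilon_l$ the path lies in a $2$-tube. So its length is at least
$2\epsilon_l$, a contradiction.

For (\ref{low2}), put $c_l=1-4A\sum_{l'>l}D_{l'}^{-1}\ge1/2$. One shows by
downward induction on $l\le i$ that every Lipschitz path from $p$ to $q$ has
\be\label{induct}
h^{(l)}\text{-length}\ \ge\ c_l\|p-q\|-A\epsilon_{l+1}.
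\ee
This holds for $l=i$, since $h^{(i)}$ is Euclidean. Assume it for some
$l\ge1$, and put $R=D_l\epsilon_l/4$. First consider an arc which stays within
distance $R$ of its initial point, and whose endpoints are at distance
$\Delta\le R$. Its $h^{(l-1)}$-length is at least
\be\label{arc}
c_l\Delta-A\epsilon_l .
\ee
There are two cases to check.

Suppose a coordinate $x_a$ changes by $\Delta$. One has $w_a^{(l-1)}=1$ unless
$x_a$ lies within $4\epsilon_{l'}$ of $L_{l'}D_{l'}^{-j}\Z$ for some $l'\ge l$.
In an interval of length $\Delta$ these values have measure at most
$$
\sum_{l'\ge l}8\epsilon_{l'}\Big(1+\frac{\Delta}{D_{l'}\epsilon_{l'}}\Big)
\le18\epsilon_l+8\Delta\sum_{l'>l}\frac1{D_{l'}} .
$$
This gives (\ref{arc}).

Suppose instead that a coordinate $y_b$ changes by $\Delta$. As $P_l$ is
$D_l\epsilon_l$-separated, the arc meets at most one $4$-tube of level $l$ in
each direction. Remove the closed $y_b$-projections of these tubes from the
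open interval traversed by $y_b$. At most $k+2\le n$ open intervals remain, of
total length at least $\Delta-8n\epsilon_l$. They are crossed by disjoint
subarcs on which $h^{(l-1)}=h^{(l)}$. By (\ref{induct}) these subarcs have
total length at least $c_l(\Delta-8n\epsilon_l)-nA\epsilon_{l+1}$. By
(\ref{par1}) this again gives (\ref{arc}).

Now cut an arbitrary path into such arcs, with $\Delta=R$ for all but the last.
Since $c_lR-A\epsilon_l=c_{l-1}R$, adding the bounds (\ref{arc}) proves
(\ref{induct}) for $l-1$. Finally $h\ge\lambda_l^2h^{(l)}$, which gives
(\ref{low2}) for $l\le i$. For $l>i$ it follows from $d(p,q)\ge\lambda_i\|p-q\|$.

\medskip\noindent\emph{Step 4: The manifolds.}
For each coordinate function $\xi$ of $\R^n$, put
$\Phi_\xi(p)=\inf_q(\xi(q)+2d(p,q))$. This function is $2$-Lipschitz for $d$,
and hence for the Euclidean distance. By (\ref{low2}) with $l=0$,
$|\Phi_\xi-\xi|\le2A\epsilon_1\le2Ac_*$. Let $\Phi$ be the map with these
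components. Stokes' Theorem and (\ref{oneslot}) give
$$\int_W\det D\Phi=\partial\cur W(\Phi)\ge1-Cc_* .$$
By (\ref{volE}), $c_*$ can be fixed so that $\int_E\det D\Phi\ge3/4$.

Mollify the indicator function of $E$ at a very small scale, and choose a
regular superlevel set using the coarea formula. This gives a smooth compact
domain $\Omega\subset[-1,2]^n$, with boundary $\Sigma$, such that by (\ref{areas})
\be\label{smooth}
\area_h(\Sigma)+\area_{h'}(\Sigma)\le C,\qquad\vol_{h'}(\Omega)\le2\eta_i,\qquad
\cur\Sigma(\Phi)\ge1/2 .
\ee

Handles are now added to control the intrinsic distances. Choose $\varrho>0$ so
that points of $\Sigma$ at Euclidean distance at most $\varrho$ are joined in
$\Sigma$ by a path of at most twice that length. Choose finitely many pairs
$(a_\nu,b_\nu)$ of points of $\Sigma$, with all the points distinct, so that
for any $p,q\in\Sigma$ some pair has $|p-a_\nu|\le\varrho$ and
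$|q-b_\nu|\le\varrho$. Let $\Sigma^\circ$ be $\Sigma$ with open geodesic discs
of a very small radius $\tau$ about these points removed. Join the boundary
spheres about $a_\nu$ and $b_\nu$ by a cylinder
$S^{m-1}(\tau)\times[0,|a_\nu-b_\nu|]$, respecting orientations. The result is
a closed oriented manifold $\hat\Sigma$.

Let $g_0$ be a smooth metric on $\hat\Sigma$ which is within a factor $2$ of the
Euclidean metric on $\Sigma^\circ$, and of the product metric on the handles.
Let $\zeta$ be a cutoff which is $1$ on the handles and $0$ on the part of
$\Sigma^\circ$ outside the discs of radius $2\tau$. Let $g$ and $g'$ be smooth
metrics within a factor $2$ of $\zeta g_0+(1-\zeta)h$ and
$\zeta g_0+(1-\zeta)h'$. Define
$$M_i=(\hat\Sigma,g),\qquad M'_i=(\hat\Sigma,g'),\qquad F_i=\mathrm{id}.$$
Since $m\ge2$, $\tau$ can be chosen so that the handles and the discs of radius
$2\tau$ have total volume at most $1/i$ in all these metrics.

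For $p,q\in\Sigma^\circ$ one has, with $C$ depending only on $m$,
\be\label{compare}
C^{-1}d(p,q)\le d_g(p,q)\le C\|p-q\|,\qquad
C^{-1}d'(p,q)\le d_{g'}(p,q)\le C\|p-q\| .
\ee
For the lower bounds, replace each excursion of a path into a handle by the
straight segment in $\R^n$ between its endpoints. That segment is at most $C$
times as long. For the upper bounds, use a short path in $\Sigma$ if
$|p-q|\le\varrho$, and pass through the appropriate handle otherwise. Since
$m\ge2$, the removed discs can be bypassed along their boundaries at the cost
of a bounded factor. In particular $\hat\Sigma$ is connected, and the volumes
and diameters are uniformly bounded.

The metrics $g$ and $g'$ are comparable on the handles. So if a shortest
$g$-path between $p,q\in\hat\Sigma$ misses $\Sigma^\circ$, then
$d_{g'}(p,q)\le Cd_g(p,q)$. Otherwise let $p_1,q_1$ be its first and last points
in $\Sigma^\circ$. Then, with $C_1$ depending only on $m$,
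\be\label{transfer}
d_{g'}(p,q)\le C_1\big(d_g(p,q)+\|p_1-q_1\|\big),\qquad d(p_1,q_1)\le C_1d_g(p,q).
\ee
The same holds with the primed and unprimed metrics exchanged.

\medskip\noindent\emph{Step 5: The limits.}
By Theorem~\ref{thm-Wenger}, a subsequence has $M_i\Fto M_\infty$ and
$M'_i\Fto M'_\infty$. By (\ref{compare}), $\Phi|_{\Sigma^\circ}$ extends to a
tuple on $M_i$ whose bound and Lipschitz constant are independent of $i$. By
(\ref{smooth}), $T_i$ takes a value at least $1/2-C/i$ on this tuple. So
$M_\infty\ne\zero$ by (\ref{flat}).

Next consider the integral current spaces
$$
S_i=(\Sigma^\circ,d_{g'},\cur{\Sigma^\circ}),\qquad
S'_i=(\Sigma^\circ,d',\cur{\Sigma^\circ}).
$$
The handles have small volume, so $S_i\Fto M'_\infty$. In $(\R^n,d')$ the
current $\cur{\Sigma^\circ}$ differs from $\partial\cur\Omega$ only by the
removed discs, so $S'_i\Fto\zero$ by (\ref{smooth}). By (\ref{low1}), for all
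$i$ and $l$,
\be\label{equi}
\|p-q\|\ge2L_l\quad\Longrightarrow\quad d'(p,q)\ge\min\{\epsilon_l,2\eta_lL_l\}.
\ee
By (\ref{low1}), (\ref{compare}) and (\ref{equi}), the identity maps
$S_i\to S'_i$ are bi-Lipschitz, they are uniformly Lipschitz, and their inverses
have a common modulus. Theorem~\ref{thm-AA}(i), in case (A), now gives
$M'_\infty=\zero$.

\medskip\noindent\emph{Step 6: The parameters.}
In case (a), put $k=\lceil\beta/(1-\beta)\rceil$ and $j=m-k$. Since
(\ref{star}) fails, $j>\alpha\beta/(1-\alpha)$. For small $\epsilon>0$ let
$$
\epsilon_l=\epsilon^l,\quad L_l=\epsilon_l^\beta,\quad
\lambda_l=\epsilon_l^{(1-\alpha)/\alpha},\quad\eta_l=\epsilon_l^{1-\beta},\quad
D_l=\big\lfloor\epsilon_l^{-(1-\beta)/(j+1)}\big\rfloor .
$$
Then (\ref{par1}) holds if $\epsilon$ is small enough. The two conditions
(\ref{par2}) hold because $j(1-\alpha)/\alpha>\beta$ and $k(1-\beta)\ge\beta$.

Let $0<\Delta=\|p-q\|\le3$. Take the least $l\ge0$ with
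$\Delta\ge4A\epsilon_{l+1}$. Then (\ref{low2}) gives
$d(p,q)\ge\lambda_l\Delta/4\ge c\Delta^{1/\alpha}$. Next take the least $l\ge1$
with $\Delta\ge2L_l$. If $l\le i$, then (\ref{low1}) gives
$d'(p,q)\ge\epsilon_l\ge c\Delta^{1/\beta}$. If $l>i$, then $\Delta<2L_i$ and
$d'(p,q)\ge\eta_i\Delta\ge c\Delta^{1/\beta}$. By (\ref{transfer}) and the bound
on diameters,
$$d_{g'}\le K\,d_g^{\,\alpha}\qquad\text{and}\qquad d_g\le K\,d_{g'}^{\,\beta}.$$

In case (b), take $j=1$, $k=m-1$, $L_l=\eta_l=2^{-l}$, $\lambda_l=4^{-l}$ and
$D_l=2^l\lceil1/c_*\rceil$. Then (\ref{par2}) holds. Since
$\omega(t)/t\to\infty$, the $\epsilon_l$ can be chosen so small that
(\ref{par1}) holds and
$$\Delta\le\omega\big(\lambda_l\Delta/(4C_1)\big)\qquad\text{for all }\Delta\le4A\epsilon_l .$$
In (\ref{transfer}) put $t=d_g(p,q)$, and suppose $\Delta=\|p_1-q_1\|>0$. For the
least $l\ge0$ with $\Delta\ge4A\epsilon_{l+1}$ one has
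$\lambda_l\Delta\le4C_1t$. So $\Delta\le4C_1t$ if $l=0$, and
$\Delta\le\omega(t)$ if $l\ge1$. Hence $d_{g'}\le C\omega(d_g)$, and the
constant is removed by rescaling $g'$ by a fixed factor. The inverses have a
common modulus by (\ref{equi}) and the exchanged form of (\ref{transfer}).
\end{proof}

\begin{example}\label{ex-mass}
Let $m\ge1$ and $\alpha,\beta\in(0,1)$. If (\ref{bounded}) is not required, there
are compact integral current spaces with $M_i\Fto M_\infty\ne\zero$ and
$M'_i\Fto\zero$, and bijective $(1,Kt^\alpha,Kt^\beta)$ maps $F_i:X_i\to X'_i$.
\end{example}

\begin{proof}
This uses a classical singular function. Choose $q>1/2$ with $q\le2^{-\alpha}$
and $1-q\ge2^{-1/\beta}$. Consider the measure on $[0,1]$ for which the binary
digits are independent and equal $0$ with probability $q$. Let $f_i$ be the
piecewise linear function which agrees with its distribution function on
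$2^{-i}\Z$. Every dyadic interval of length $2^{-l}$ is mapped by $f_i$ to an
interval of length between $(1-q)^l$ and $q^l$. So the $f_i$ are uniformly
$\alpha$-H\"older, and their inverses are uniformly $\beta$-H\"older.

By the weak law of large numbers, there are unions $A_i$ of closed dyadic
intervals of length $2^{-i}$ with $|A_i|\to1$ and $|f_i(A_i)|\to0$. Let $M_i$
and $M'_i$ be the boundaries of $A_i\times[0,1]^m$ and
$f_i(A_i)\times[0,1]^m$, with the Euclidean distance. Let
$F_i=f_i\times\mathrm{id}$. In the flat distance of $\R^{m+1}$ one has
$T_i\to\partial\cur{[0,1]^{m+1}}$ and $T'_i\to0$.
\end{proof}

\section{Further Applications}\label{sect-appl}

The domains in Example~\ref{ex-main} retain tubes of every size in the limit.
When the limit of the domains is a closed manifold, the method gives a larger
range of exponents.

\begin{thm}\label{thm-tame}
Suppose that (\ref{bounded}) holds, that $\partial T_\infty=0$, and that
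$\bar X_\infty$ is compact with $\mathcal H^{m+1}(\bar X_\infty)=0$. Then
Theorem~\ref{thm-BW} and Theorem~\ref{thm-AA}(i) hold for
$\omega(t)=Kt^\alpha$ and $\sigma(t)=Kt^\beta$ whenever $\alpha,\beta\in(0,1)$
satisfy
\be\label{starstar}
m<\Big\lceil\frac{\alpha}{1-\alpha}\Big\rceil+\Big\lceil\frac{\beta}{1-\beta}\Big\rceil .
\ee
\end{thm}

\begin{proof}
Only (\ref{goal}) needs a new proof. By (\ref{starstar}), the integer
$J=\min\{m,\lceil\alpha/(1-\alpha)\rceil-1\}$ satisfies (\ref{J}). Let $f$ have
entries in $\cL$. Then $Q=f(Y)$ is a compact null set. Let $\psi$ satisfy
(\ref{psi}), and put
$$u=\big(f_0^{(s)},\dots,f_J^{(s)},f_{J+1},\dots,f_m\big).$$
For small $s$ and $t$, the function $\partial_0\psi$ vanishes on every segment
from $f(y)$ to $u^t(y)$. Since $\partial T=0$, Lemma~\ref{lem-homotopy} gives
$T[\psi;f]=T[\psi;u^t]$. Letting $t\to0$ and using (\ref{mixed}), one finds
$T[\psi;f]=0$. By Lemma~\ref{lem-null}, $T(f)=0$.
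\end{proof}

\begin{example}\label{ex-tame}
If $\alpha,\beta\in(0,1)$ violate (\ref{starstar}), there are bijective
$(1,Kt^\alpha,Kt^\beta)$ maps between compact integral current spaces
satisfying (\ref{bounded}), such that $M_\infty$ is the boundary of a Euclidean
cube and $M'_\infty=\zero$.
\end{example}

\begin{proof}
Write $m=j+k$ with integers $j\ge\alpha/(1-\alpha)$ and $k\ge\beta/(1-\beta)$.
Divide $[0,1]$ into $2i$ equal intervals, called alternately odd and even. Let
$P$ have slope $\lambda=i^{-1/j}$ on the odd intervals and $1$ on the even ones.
Let $P'$ have slope $1$ on the odd intervals and $\eta=i^{-1/k}$ on the even
ones. Take $P(0)=P'(0)=0$, and apply these maps to each coordinate of
$W=[0,1]^{m+1}$. Both are $1$-Lipschitz. Considering distances below and above
$1/i$ separately, one finds
$$|P(a)-P(b)|\ge c|a-b|^{1+1/j},\qquad|P'(a)-P'(b)|\ge c|a-b|^{1+1/k}.$$
So the maps $F_i=P'\circ P^{-1}$ are uniformly H\"older with exponent
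$j/(j+1)\ge\alpha$, and their inverses with exponent $k/(k+1)\ge\beta$.

Let $E$ be the union of the cells of the grid which have at least $k+1$ even
factors. Every other cell has at least $j+1$ odd factors. Let $M_i$ and $M'_i$
be the boundaries of $P(E)$ and $P'(E)$, with the Euclidean distance. Each face
of $\partial E$ interior to $W$ has exactly $j$ odd and $k$ even factors, and
these faces have total area at most $Ci$. Since $i\lambda^j=i\eta^k=1$,
(\ref{bounded}) holds. Finally $P(W)=[0,(1+\lambda)/2]^{m+1}$, while
$\vol P(W\setminus E)\le\lambda^{j+1}$ and $\vol P'(E)\le\eta^{k+1}$. So
$T_i\to\partial\cur{[0,1/2]^{m+1}}$ and $T'_i\to0$ in the flat distance.
\end{proof}

\begin{rmrk}\label{r-equal}
Let $\alpha=\beta$ and $x=\alpha/(1-\alpha)$. Then (\ref{star}) reads
$m\le\lfloor x-\alpha\rfloor+\lceil x\rceil$, which is equivalent to
$$
\alpha>\frac{m}{m+2}\quad\text{for even }m,\qquad\qquad
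\frac{\alpha^2}{1-\alpha}\ge\frac{m-1}{2}\quad\text{for odd }m .
$$
For $m=2,3,4$ these conditions are $\alpha>1/2$, $\alpha\ge(\sqrt5-1)/2$ and
$\alpha>2/3$. Each threshold lies strictly below the exponent $m/(m+1)$ needed
to push currents forward by Young integration.
\end{rmrk}

\begin{rmrk}
Suppose the $F_i$ are bijections satisfying (\ref{moduli}) for all pairs of
points, and that both $(\omega,\sigma)$ and $(\sigma,\omega)$ are admissible.
Then the map $F_\infty$ of Theorem~\ref{thm-AA} is a homeomorphism from
$\bar X_\infty$ onto $\bar X'_\infty$ with the same moduli. For instance, let
$g'_i\le g_i$ be Riemannian metrics on a sequence of compact oriented manifolds,
with $d_{g_i}\le\sigma(d_{g'_i})$ for a fixed modulus $\sigma$. If both
sequences have intrinsic flat limits, then the completions of these limits are
homeomorphic, and the homeomorphism can be taken $1$-Lipschitz and current
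preserving. No control on the topology or the volumes is needed.
\end{rmrk}

\end{document}
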